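# Sums and Products of Cardinals without the Axiom of Choice

Claude

*Autonomous unpublished manuscript*

**Abstract.** In ZFC the cardinality of a disjoint union depends only on the cardinalities of its parts. The usual proof chooses a bijection for every part, and in 1908 Zermelo offered this theorem as evidence that the Axiom of Choice (AC) is indispensable. Does it imply AC? We show that it does not. If ZF is consistent, then AC can fail while every family of cardinals has a sum, which is unique and monotone in its terms. In the same model, non-empty products are unique and monotone, and Lagrange's theorem holds for all groups. The model is the one recently constructed by OpenAI for the Partition Principle. We also prove three results in ZF. The statement on products and Lagrange's theorem each imply choice for well-ordered families. Under small violations of choice, König's inequality implies AC even when it is restricted to non-empty products. Finally, the Partition Principle alone determines every sum of non-empty finite sets over an infinite index set $I$ with $|I|^2=|I|$.

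## Section 0: *Introduction, Notation and Known Theorems*

*Introduction:* To add a family of cardinals, one takes sets of these cardinalities and forms their disjoint union. This defines a sum only if the result does not depend on the sets taken. With AC it does not. Without AC, even a union of countably many pairs need not be countable.

In [Ze, §2] Zermelo lists seven theorems whose proofs use his axiom. The first is the Partition Principle. The second says that sums of equivalent sets are equivalent, and he remarks that the whole calculus of cardinalities rests on it. The third, that a product of non-empty sets is non-empty, is AC itself. The other four follow from countable choice or from a well-ordering of the reals, and have long been known to be weaker than AC.

Higasikawa [Hi] proved that the second theorem (Form 29 in [HR]) implies the first. Hence a model of the second theorem without AC must be a model of the Partition Principle without AC. Such a model was found only in 2026, by OpenAI [OA]. To our knowledge this left the second theorem as the only one of the seven whose equivalence with AC was undecided.

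Here we show that it does not imply AC. We take the model from [OA] and use only the properties quoted below. The difficulty is that the index set of a sum need not be well-orderable, so the bijections between the terms cannot be chosen. We avoid choosing them. With Hartogs' Theorem we attach two well-ordered cardinals to each set, and show that both are controlled by the well-orderable parts of the index set. In the model these two numbers determine the cardinality.

The rest of this section fixes notation and collects what we quote. Section 1 proves the consistency result. Sections 2 and 3 contain theorems of ZF on the strength of the principles involved.

*Cardinals:* We write $|X|\le|Y|$ if there is an injection from $X$ into $Y$, and $|X|=|Y|$ if there is a bijection. A cardinal is *well-ordered* if it is finite or an aleph, and then we identify it with its initial ordinal. An *image* of $X$ is a set onto which $X$ can be mapped.

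By $\mathrm{seq}(X)$ we denote the set of finite sequences from $X$. If $X\neq\emptyset$, then $|\mathrm{seq}(X)|^2=|\mathrm{seq}(X)|$. (Concatenate two sequences and pad with a fixed element to a length which codes the two given lengths.)

*Sums and products:* For a family $\langle X_i:i\in I\rangle$ put
$$\sum_{i\in I}X_i:=\{(i,x): i\in I,\ x\in X_i\},$$
and let $\prod_{i\in I}X_i$ be the set of its choice functions. The index set $I$ is arbitrary.

*Principles:* We consider the following consequences of AC.

- **SUM:** If $|X_i|=|Y_i|$ for all $i\in I$, then $|\sum X_i|=|\sum Y_i|$.
- **PROD:** If $|X_i|=|Y_i|$ for all $i\in I$ and both products are non-empty, then $|\prod X_i|=|\prod Y_i|$.
- **LAG:** If $H$ is a subgroup of a group $G$, then $|G|=|H|\cdot|G/H|$.
- **KÖN:** If $|X_i|<|Y_i|$ for all $i\in I$ and $\prod Y_i\ne\emptyset$, then $|\sum X_i|<|\prod Y_i|$.
- **PP** (the Partition Principle): If $Y$ is an image of $X$, then $|Y|\le|X|$.
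- **AC$_{\rm WO}$:** Every family of non-empty sets with a well-orderable index set has a choice function.

Without the restriction to non-empty products, PROD and KÖN imply AC for trivial reasons. Indeed, let the sets $Z_i$ be non-empty. For PROD, compare $\omega\times Z_i$ with the same set enlarged by one point. For KÖN, compare $\emptyset$ with $Z_i$.

Following Blass [Bl], $\mathrm{SVC}(A)$ says that every non-empty set is an image of $A\times\eta$ for some ordinal $\eta$. The axiom SVC of *small violations of choice* says that $\mathrm{SVC}(A)$ holds for some $A$.

We quote four theorems. The first three are provable in ZF.

**Hartogs' Theorem:** For every set $X$ there is an aleph $\lambda$ with $\lambda\not\le|X|$.

*Proof:* See [Je]. ∎

**Cantor–Bernstein Theorem:** If $|X|\le|Y|$ and $|Y|\le|X|$, then $|X|=|Y|$.

*Proof:* See [Je], Section 2.5. ∎

**Pincus' Theorem:** PP implies AC$_{\rm WO}$.

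*Proof:* See [Pe], or the proof of [RS], Proposition 3.17. ∎

**Model Theorem (OpenAI):** If ZF is consistent, then so is ZF + AC$_{\rm WO}$ together with the existence of a set $A$ such that

- (A1) $A$ is not well-orderable;
- (A2) $\mathrm{SVC}(A)$ holds;
- (A3) every image of $A$ which is not well-orderable has cardinality $|A|$.

*Proof:* These are the properties established for the model of [OA], Theorem 1.1. They are listed in [OA], Section 1.2. ∎

We also use the following standard consequences of AC$_{\rm WO}$.

**Lemma 1:** Assume AC$_{\rm WO}$.

(a) A well-ordered union of well-orderable sets is well-orderable.

(b) If $Y$ is a well-orderable image of $X$, then $|Y|\le|X|$.

(c) If $J$ is well-orderable and $|X_i|\le|Y_i|$ for all $i\in J$, then $|\sum_{J}X_i|\le|\sum_J Y_i|$ and $|\prod_J X_i|\le|\prod_J Y_i|$.

(d) For every set $X$ there is a largest well-ordered cardinal $w(X)\le|X|$.

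*Proof:* For (a), (b) and (c) choose, respectively, well-orderings, preimages and injections. By Hartogs' Theorem the well-ordered cardinals $\kappa\le|X|$ form a set. Choose an injection $\kappa\to X$ for each of them. The union of the ranges is well-orderable, and its cardinality is the maximum required in (d). ∎

## Section 1: *The consistency result*

Throughout this section we assume AC$_{\rm WO}$. Our first invariant is $w(X)$. The second measures how much of $w(X)$ survives the removal of a well-orderable subset:
$$v(X):=\min\{w(X\setminus S): S\subseteq X\text{ is well-orderable}\}.$$

**Lemma 2:** For all sets $X$ and $Y$:

(a) $v(X)\le w(X)$. If $|X|\le|Y|$, then $v(X)\le v(Y)$ and $w(X)\le w(Y)$.

(b) $w(X\cup Y)\le w(X)+w(Y)$ and $w(X\times Y)\le w(X)\cdot w(Y)$.

(c) $v(X\cup Y)=\max\{v(X),v(Y)\}$.

*Proof:* Both invariants are preserved by bijections, so in (a) we may assume $X\subseteq Y$. Then (a) is immediate from the definitions. For (b), intersect a well-orderable subset with the two parts, or project it to the two factors.

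If $w(X\setminus S)$ is finite for some well-orderable $S$, then $X\setminus S$ is finite, so $X$ is well-orderable and $v(X)=0$. Thus every value of $v$ is $0$ or an aleph. By (b) we get
$$v(X\cup Y)\le v(X)+v(Y)=\max\{v(X),v(Y)\},$$
and (a) gives the reverse inequality. ∎

The next lemma is the heart of the matter. It does not use the set $A$.

**Lemma 3:** If $|X_i|\le|Y_i|$ for all $i\in I$, then
$$w\Big(\sum_{i\in I}X_i\Big)\le w\Big(\sum_{i\in I}Y_i\Big)\qquad\text{and}\qquad v\Big(\sum_{i\in I}X_i\Big)\le v\Big(\sum_{i\in I}Y_i\Big).$$

*Proof:* For $K\subseteq I$ write $X[K]:=\sum_{i\in K}X_i$ and $Y[K]:=\sum_{i\in K}Y_i$.

Let $T\subseteq X[K]$ be well-orderable. Its projection $J\subseteq K$ is well-orderable, so Lemma 1(c) gives $|T|\le|X[J]|\le|Y[J]|\le|Y[K]|$. Hence
$$w(X[K])\le w(Y[K])\qquad\text{for every }K\subseteq I.\tag{1}$$
The case $K=I$ is the first inequality.

Now take a well-orderable $S\subseteq Y[I]$ with $w(Y[I]\setminus S)=v(Y[I])$, and let $J\subseteq I$ be its projection. Since $J$ is well-orderable, $|X[J]|\le|Y[I]|$, and so
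$$v(X[J])\le v(Y[I]).$$
The set $Y[I\setminus J]$ is disjoint from $S$. Therefore (1) yields
$$v(X[I\setminus J])\le w(X[I\setminus J])\le w(Y[I\setminus J])\le w(Y[I]\setminus S)=v(Y[I]).$$
As $X[I]=X[J]\cup X[I\setminus J]$, the second inequality follows from Lemma 2(c). ∎

For the rest of this section fix a set $A$ with (A1)–(A3), and put $\mathfrak a:=|A|$ and $\mu:=w(A)$. Since $A$ is infinite, $\mu$ is an aleph. We show that $v$ and $w$ determine cardinality. The first step is the slicing argument of [OA], which follows Ryan-Smith [RS].

**Fact 1:** Every set $X$ is a well-ordered disjoint union of sets, each of which is well-orderable or of cardinality $\mathfrak a$. Hence $|X|=\lambda\cdot\mathfrak a+\nu$ for some well-ordered cardinals $\lambda$ and $\nu$. If $X$ is not well-orderable, then $\mathfrak a\le|X|$.

*Proof:* Let $X\neq\emptyset$ and let $h$ map $A\times\eta$ onto $X$. The sets
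$$h[A\times\{\xi\}]\setminus h[A\times\xi]\qquad(\xi<\eta)$$
are pairwise disjoint and cover $X$. Each of them is empty or an image of $A$, so (A3) applies. By AC$_{\rm WO}$ we can choose, for each of them, a well-ordering or a bijection with $A$. If $X$ is not well-orderable, then $\lambda\neq0$. ∎

**Fact 2:** $\mu\cdot\mathfrak a=\mathfrak a$. In particular $\mathfrak a+1=\mathfrak a$.

*Proof:* Write $A\times A=\bigcup_{\xi<\eta}B_\xi$ as in Fact 1, and put $B_{\xi,a}:=\{b:(a,b)\in B_\xi\}$. For each $a\in A$ the sets $B_{\xi,a}$ cover $A$, so by Lemma 1(a) one of them is not well-orderable. This says that the sets
$$N_\xi:=\{a\in A: B_{\xi,a}\text{ is not well-orderable}\}$$
cover $A$. By Lemma 1(a) again, some $N_\xi$ is not well-orderable. By Fact 1 it has a subset $N$ of cardinality $\mu$.

Using Fact 1 and AC$_{\rm WO}$, choose an injection $A\to B_{\xi,a}$ for each $a\in N$. Then $\mu\cdot\mathfrak a\le|B_\xi|$. So $B_\xi$ is not well-orderable, and hence $|B_\xi|=\mathfrak a$. ∎

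**Fact 3:** $|X|=v(X)\cdot\mathfrak a+w(X)$ for every set $X$.

*Proof:* By Fact 1 we may assume that $X$ is a disjoint union $(\lambda\times A)\,\dot\cup\,\nu$. If $\lambda=0$, then $v(X)=0$ and $w(X)=\nu$, as required.

Otherwise, Fact 2 lets us replace $\lambda$ by $\lambda\cdot\mu$, so we may assume $\lambda\ge\mu$. By Lemma 2(b), $w(\lambda\times A)=\lambda$ and $w(X)=\lambda+\nu$. Removing the part $\nu$ shows $v(X)\le\lambda$. A well-orderable $S\subseteq X$ contains none of the sets $\{\alpha\}\times A$. Choosing a point outside $S$ from each of them, we get $w(X\setminus S)\ge\lambda$. Thus $v(X)=\lambda$, and
$$v(X)\cdot\mathfrak a+w(X)=\lambda\cdot(\mathfrak a+1)+\nu=\lambda\cdot\mathfrak a+\nu=|X|.\qquad∎$$

Fact 3 and Lemma 2(a) give
$$|X|\le|Y|\quad\text{iff}\quad v(X)\le v(Y)\text{ and }w(X)\le w(Y).\tag{$*$}$$
Since $v(X)\le w(X)$ and $\mathfrak a+1=\mathfrak a$, we also have
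$$|X|\le w(X)\cdot\mathfrak a.\tag{$**$}$$

**Theorem 1:** Assume AC$_{\rm WO}$ and (A1)–(A3). If $|X_i|\le|Y_i|$ for all $i\in I$, then $|\sum X_i|\le|\sum Y_i|$. In particular, SUM and LAG hold.

*Proof:* The inequality follows from Lemma 3 and $(*)$. The Cantor–Bernstein Theorem then gives SUM. A group $G$ is the disjoint union of the cosets $C\in G/H$, and $|C|=|H|$ for each of them. So SUM gives $|G|=|(G/H)\times H|$. ∎

**Theorem 2:** Assume AC$_{\rm WO}$ and (A1)–(A3). If $|X_i|\le|Y_i|$ for all $i\in I$ and $\prod Y_i\neq\emptyset$, then $|\prod X_i|\le|\prod Y_i|$. In particular, PROD holds.

*Proof:* For $K\subseteq I$ write $P_K:=\prod_{i\in K}X_i$ and $Q_K:=\prod_{i\in K}Y_i$. We may assume $P_I\neq\emptyset$. If $|Y_i|=1$, then $|X_i|=1$, and deleting all such indices changes the cardinality of neither product. So we may assume $|Y_i|\ge2$ for all $i$. By Lemma 1(c) we may also assume that $I$ is not well-orderable.

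Take $T\subseteq P_I$ of cardinality $w(P_I)$. For any two distinct members of $T$ choose an index at which they differ. The set $J$ of chosen indices is well-orderable, and restriction to $J$ is injective on $T$. Hence
$$w(P_I)\le|P_J|\le|Q_J|.$$

Fix $q\in Q_{I\setminus J}$ and consider the members of $Q_{I\setminus J}$ which differ from $q$ at exactly one index. Sending each of them to that index maps a subset of $Q_{I\setminus J}$ onto $I\setminus J$. Since $I\setminus J$ is not well-orderable, neither is $Q_{I\setminus J}$. So $\mathfrak a\le|Q_{I\setminus J}|$ by Fact 1. With $(**)$ we obtain
$$|P_I|\le w(P_I)\cdot\mathfrak a\le|Q_J|\cdot|Q_{I\setminus J}|=|Q_I|.\qquad∎$$

To add or multiply a family of *cardinals*, one also needs a family of sets representing them. The numbers $v(X)$ and $w(X)$ depend only on $\mathfrak m=|X|$. By Fact 3,
$$R(\mathfrak m):=(v(X)\times A)\,\dot\cup\,w(X)$$
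is a set of cardinality $\mathfrak m$, defined uniformly from $\mathfrak m$ and $A$. If $\mathfrak m\ne0$, then $R(\mathfrak m)$ has a distinguished point, namely the ordinal $0$ in the second summand. So every family of non-zero cardinals has representatives with a non-empty product.

We can now state the main result.

**Theorem 3:** The following theories are equiconsistent:

(i) ZF;

(ii) ZF + ¬AC + SUM + PROD + LAG + "every family of cardinals has a family of representatives" + "sums and non-empty products are monotone in their terms".

*Proof:* Clearly (ii) contains (i). Conversely, by Theorems 1 and 2 and the preceding paragraph, (ii) follows from the theory in the Model Theorem. Here AC fails by (A1). ∎

The transitive model of [OA], Theorem 1.2, has the same reals as its ground model, so they can be well-ordered. Hence all of Zermelo's seven theorems except the third hold together in this model.

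## Section 2: ZF ⊢ (PROD ∨ LAG ∨ KÖN → AC$_{\rm WO}$)

The use of AC$_{\rm WO}$ in Section 1 cannot be avoided. For SUM this is known from [Hi]. For the other principles we adapt the rapidly growing sequence of alephs from the proof of Pincus' Theorem.

**Theorem 4:** In ZF, each of PROD, LAG and KÖN implies AC$_{\rm WO}$.

*Proof:* Assume that AC$_{\rm WO}$ fails. Let $\kappa$ be the least ordinal for which some family $\langle Z_\beta:\beta<\kappa\rangle$ of non-empty sets has no choice function. Then $\kappa$ is a limit ordinal, and $C_\alpha:=\prod_{\beta<\alpha}Z_\beta$ is non-empty for each $\alpha<\kappa$. By recursion on $\alpha<\kappa$ define
$$\begin{aligned}
E_\alpha&:=\textstyle\bigcup_{\beta<\alpha}D_\beta,\\
\lambda_\alpha&:=\text{the least uncountable aleph }\lambda\text{ with }\lambda\not\le|\mathcal P(E_\alpha)|,\\
D_\alpha&:=\{\alpha\}\times\lambda_\alpha^+\times C_\alpha .
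\end{aligned}$$
Put $D:=\bigcup_{\alpha<\kappa}D_\alpha$ and $\Lambda:=\sum_{\alpha<\kappa}\lambda_\alpha$. The set $\Lambda$ is well-orderable, and $\lambda_\alpha\le|\Lambda|$ for all $\alpha$.

**Fact:** Every well-orderable $L\subseteq D$ is contained in some $E_\alpha$ with $\alpha<\kappa$.

Otherwise, well-order $L$, and for each $\beta<\kappa$ let $(\alpha,\xi,c)$ be its first element with $\alpha>\beta$. Then $\beta\mapsto c(\beta)$ is a choice function for the sets $Z_\beta$, a contradiction.

Now consider the non-empty product $P:=\prod_{\alpha<\kappa}(D_\alpha\cup\{\emptyset\})$. Let $T\subseteq P$ be well-orderable. The elements of $D$ which occur as values of members of $T$ form a well-orderable set, so they lie in some $E_\alpha$. Then $p\mapsto\mathrm{ran}(p)\cap D$ injects $T$ into $\mathcal P(E_\alpha)$, whence $|T|<\lambda_\alpha$. This proves
$$|\Lambda|\not\le|P|.\tag{2}$$

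KÖN fails by (2), because $\lambda_\alpha<|D_\alpha\cup\{\emptyset\}|$ for every $\alpha$.

Next, $\lambda_\alpha\le|D_\alpha|=2\cdot|D_\alpha|$, so $|D_\alpha\cup\{\emptyset\}|=|D_\alpha\,\dot\cup\,\lambda_\alpha|$. The product of the sets $D_\alpha\,\dot\cup\,\lambda_\alpha$ contains a copy of $\prod\lambda_\alpha$. The set $\Lambda$ injects into $\prod\lambda_\alpha$: send $(\alpha,\xi)$ to the function with value $1+\xi$ at $\alpha$ and value $0$ elsewhere. By (2), PROD fails.

Finally, let $G$ be the free group on $D$, regarded as a set of reduced words. Map $D$ onto $\Lambda$ by sending $(\alpha,\xi,c)$ to $(\alpha,\xi)$ if $\xi<\lambda_\alpha$, and to $(\alpha,0)$ otherwise. This extends to a homomorphism from $G$ onto the free group on $\Lambda$. If $H$ is its kernel, then $|\Lambda|\le|G/H|$. So LAG would give a set $T\subseteq G$ with $|T|=|\Lambda|$.

The letters occurring in members of $T$ form a well-orderable set $L\subseteq D$. By the Fact, $L\subseteq E_\alpha$ for some $\alpha$. Then
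$$|\Lambda|=|T|\le|L|+\aleph_0<\lambda_\alpha,$$
which is impossible. So LAG fails. ∎

In view of Theorem 3 one might expect KÖN to hold in the model as well. It does not, and it fails in every other model of SVC + ¬AC too.

**Theorem 5:** ZF + SVC ⊢ (KÖN ↔ AC).

*Proof:* That AC implies KÖN is König's theorem. Assume KÖN and $\mathrm{SVC}(A)$. By Theorem 4 we have AC$_{\rm WO}$. Put $I:=\mathrm{seq}(\mathcal P(A))$ and $M:=\mathcal P(I)$. Since $|I|^2=|I|$, we have $|M^I|=|M|$.

Let $h$ map $A\times\eta$ onto $M$. For $x\in M$ let $\xi(x)$ be the least $\xi$ with $x\in h[A\times\{\xi\}]$. The map
$$x\longmapsto\big(\xi(x),\ \{a\in A:h(a,\xi(x))=x\}\big)$$
is injective. By Lemma 1(b), the set of all $\xi(x)$ has cardinality at most $w(M)$. Hence
$$|M|\le|I|\cdot w(M).\tag{3}$$

Suppose that $M$ is not well-orderable. Then $w(M)<|M|$. Apply KÖN to the constant families with values $w(M)$ and $M$, indexed by $I$. This gives $|I|\cdot w(M)<|M^I|=|M|$, contradicting (3). So $M$ is well-orderable, and therefore so is $A$. Now $\mathrm{SVC}(A)$ implies that every set is well-orderable. ∎

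We do not know whether SVC can be omitted in Theorem 5.

## Section 3: *Sums of finite sets when* PP *holds*

By [Hi] we have AC → SUM → PP, and by Theorem 3 the first implication cannot be reversed. We have not decided whether the second can. We can, however, derive a part of SUM from PP alone, with no assumption such as SVC. The proof uses the Axiom of Foundation.

**Theorem 6:** Assume ZF + PP, and let $X_i$ be finite for all $i\in I$. Then $|\sum X_i|\le|\mathrm{seq}(I)|$. If moreover $I$ is infinite, $|I|^2=|I|$ and no $X_i$ is empty, then $|\sum X_i|=|I|$.

*Proof:* By Pincus' Theorem we have AC$_{\rm WO}$. We may assume $I\ne\emptyset$. Call a set *small* if it injects into $\eta\times\mathrm{seq}(I)$ for some ordinal $\eta$. Well-orderable sets are small, and so is the product of two small sets. By AC$_{\rm WO}$, a well-ordered union of small sets is small.

**Fact:** Let $Z$ be small, let $f:X\to Z$ be finite-to-one, and let $g:X\to\mathrm{seq}(V_\alpha)$ be injective on each fibre of $f$. Then $X$ is small.

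We prove this by induction on $\alpha$, simultaneously for all $X$, $Z$, $f$ and $g$.

If $\alpha=0$, then $g$ is constant, so $f$ is injective and $X$ is small.

If $\alpha$ is a limit ordinal, then $X$ is the union of the sets $g^{-1}[\mathrm{seq}(V_\beta)]$ for $\beta<\alpha$. Each of them is small by the induction hypothesis, so $X$ is small.

Let $\alpha=\beta+1$. For $x\in X$ write $g(x)=\langle u_0,\dots,u_{n-1}\rangle$, where $u_k\subseteq V_\beta$. For $t=\langle t_0,\dots,t_{m-1}\rangle\in\mathrm{seq}(V_\beta)$ define the *trace* of $x$ on $t$ by
$$\tau(x,t):=\big(n,\ \{(k,j)\in n\times m: t_j\in u_k\}\big)\in V_\omega .$$
If $x\neq x'$ lie in the same fibre of $f$, then $g(x)\ne g(x')$. So either these sequences have different lengths, or some element of $V_\beta$ distinguishes two corresponding terms. The fibres are finite. Hence for each fibre there is a finite sequence $t$ on which all members of that fibre have different traces.

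Let $R$ be the set of all triples $(z,\sigma,t)\in Z\times V_\omega\times\mathrm{seq}(V_\beta)$ for which there is exactly one $x\in X$ with $f(x)=z$ and $\tau(x,t)=\sigma$. Sending each triple to this $x$ maps $R$ onto $X$. By PP there is an injection from $X$ into $R$. Write it as $x\mapsto(h(x),g'(x))$, where
$$h:X\to Z\times V_\omega\qquad\text{and}\qquad g':X\to\mathrm{seq}(V_\beta).$$
Put $f'(x):=(f(x),h(x))$. Then $f'$ is finite-to-one because $f$ is, and it takes values in the small set $Z\times Z\times V_\omega$. Moreover $g'$ is injective on each fibre of $f'$. By the induction hypothesis $X$ is small. This proves the Fact.

Now let $X:=\sum_{i\in I}X_i$. By Foundation, $X\subseteq V_\alpha$ for some $\alpha$. Apply the Fact to the projection $f:X\to I$ and to $g(x):=\langle x\rangle$. We get an injection $X\to\eta\times\mathrm{seq}(I)$.

Let $K\subseteq\eta$ be the set of first coordinates which occur. By Lemma 1(b) there is a well-orderable $T\subseteq X$ with $|T|=|K|$. Well-order $T$, and send $(i,x)\in T$ to $(i,n)$, where $n$ is the position of $(i,x)$ among the finitely many members of $T$ over $i$. This shows $|K|\le|I\times\omega|\le|\mathrm{seq}(I)|$. Therefore
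$$|X|\le|K|\cdot|\mathrm{seq}(I)|\le|\mathrm{seq}(I)|^2=|\mathrm{seq}(I)|.$$

Finally, suppose that $I$ is infinite and $|I|^2=|I|$. Then $|I|+1\le|I|$, so $\aleph_0\le|I|$. Iterating one bijection $I\times I\to I$ gives $|\mathrm{seq}(I)|\le\aleph_0\cdot|I|=|I|$, and so $|X|\le|I|$. If no $X_i$ is empty, then $I$ is an image of $X$, and PP gives $|I|\le|X|$. ∎
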